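# Indistinguishable Photons on a Chip from a Shared Incoherent Pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spontaneous four-wave mixing (SFWM) pumped by amplified spontaneous emission (ASE) has been reported to give brighter photon pairs than a continuous-wave (CW) laser, and predicted to give purer photons. We show that stationary incoherence cannot improve the purity of one heralded photon, but can make many heralded photons almost perfectly indistinguishable. Suppose that $n$ waveguides share one ASE source. For Gaussian filters and common line shapes, their photons interfere better than laser-pumped photons for every $n\ge2$. For long heralding windows, containing $M$ pump coherence times, the visibility jumps at $n\simeq1.243\sqrt M$, because the heralds then select a single short pulse from the noise. If the window contains $\kappa$ idler modes, a CW laser is limited to visibility $1/\kappa$. With the same filters and detectors, ASE of suitable bandwidth reaches $1-O(\kappa^{2/3}n^{-4/3})$. The whole $n$-photon state then approaches that of identical photons, at a rate superexponentially above the laser's at equal mean power. All results are analytical and hold in the weak-pump limit.

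---

Photonic quantum circuits rely on interference between photons from separate sources. With parametric sources, this is normally arranged in one of two ways. Either a pulsed laser fixes the emission time, or a CW laser is combined with detectors faster than the photon coherence time [1]. Recent work quantifies how the CW visibility falls as the coincidence window widens [2,3].

Incoherent pumps offer a simpler light source. Polarization entanglement has been generated with light-emitting diodes [4] and with sunlight [5]. In silicon waveguides, Song *et al.* [6] measured a pair rate over 40% higher with ASE than with a CW laser. They also calculated a rise in spectral purity from 0.84 to 0.94.

These studies concern one pair at a time. For temporal properties, the established results point the other way: pump coherence bounds two-qubit time-energy entanglement [7]. Moreover, the purity in Ref. [6] is computed from the square root of an averaged joint intensity, which treats a mixed state as pure. Whether incoherence can improve interference between sources has, to our knowledge, remained open.

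Here we show that it can. Each photon inherits a random waveform from the pump, but waveguides that share the pump inherit the same waveform. Simultaneous heralds also favor moments when that waveform has a sharp peak. We derive the resulting visibility at finite $n$, locate the threshold at which one peak takes over, and bound the distance to $n$ identical photons.

Several ingredients are known. Thermal light enhances multiphoton rates by factorial factors [8]. Super-Poissonian light sent directly into an interferometer can raise a three-photon visibility [9]. Pulse formation in lasers has been described as a first-order transition [10]. Rare values of $\int x(t)^p\,dt$, for a Gaussian process $x$ and $p>2$, are dominated by one excursion, with a first-order transition found by optimal-fluctuation methods [11,12]. Our contribution concerns the quantum state of the heralded photons.

## Coherent and incoherent pumping of several $\chi^{(3)}$ waveguides

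As in Ref. [6], the pump is classical and undepleted, and phase matching is flat over the relevant bands. We keep the lowest order in $\epsilon=\gamma LP$, where $\gamma$ is the nonlinear coefficient, $L$ the length and $P$ the mean power per waveguide. Each waveguide emits

$$|0\rangle+i\epsilon\int E(t)^2a^\dagger(t)b^\dagger(t)\,dt\,|0\rangle , \tag{1}$$

where $\langle|E|^2\rangle=1$, and $a^\dagger$ and $b^\dagger$ create the signal and idler. A CW laser has $|E|=1$. ASE is a stationary circular Gaussian field with bounded, normalized spectrum $s(\omega)$ and coherence function $g(t)=\int s(\omega)e^{-i\omega t}d\omega$.

The idler passes through a filter with unit peak transmission, noise bandwidth $W$ and impulse response $\sqrt W h(t)$. Thus $\|h\|_2=1$, and we assume $\|h'\|_2<\infty$. Changing $W$ rescales a fixed filter shape.

An idler arriving at time $t_0$ is accepted with probability $w(t_0/T)$, which includes gating and jitter. Here $0\le w\le1$, $\int w=1$, and $w$ is continuous at $0$ with $w(0)=1$. The window contains $\kappa=WT$ idler modes. The signal channel is wide enough to collect the partner of every herald.

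For a given pump realization, the unnormalized signal state is $\epsilon^2WA_E$, where

$$A_E(t,t')=E(t)^2K(t,t')E^*(t')^2,\qquad K(t,t')=\int w(t_0/T)\,h(t_0-t)h^*(t_0-t')\,dt_0 . \tag{2}$$

Write $k(t)=K(t,t)$, so that $0\le k\le1$ and $\int k=T$. Define

$$Q(E)=\operatorname{Tr}A_E=\int k|E|^4dt,\qquad S(E)=\operatorname{Tr}A_E^2,\qquad \rho_E=A_E/Q .$$

Now feed $n$ identical waveguides with the same $E$ over equal paths, and require a herald from each in the same window. This happens with probability $(\epsilon^2W)^n\langle Q^n\rangle$. The signal photons are left in the state

$$\langle\rho_E^{\otimes n}\rangle_n,\qquad\text{where}\quad\langle X\rangle_n=\frac{\langle Q^nX\rangle}{\langle Q^n\rangle}. \tag{3}$$

The Hong-Ou-Mandel visibility of any two of them, and the rate relative to a laser, are

$$V_n=\langle\operatorname{Tr}\rho_E^2\rangle_n,\qquad B_n=\langle Q^n\rangle/T^n . \tag{4}$$

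As an operator, $K\le1/W$. For every $n$, a laser therefore gives

$$V_L=\operatorname{Tr}K^2/T^2\le1/\kappa . \tag{5}$$

Two facts about a single source follow at once. First, $B_1=\langle|E|^4\rangle=2$ for ASE, the usual bunching factor [8], in place of the $\sqrt2$ derived in Ref. [6]. If the pump and both channels are rectangular and equally wide, two thirds of the partners are collected. The coincidence ratio is then $4/3$, near the reported value.

Second, any stationary pump has $\langle E(t)^2E^*(t')^2\rangle=\int e^{-i\Omega(t-t')}d\mu(\Omega)$ for a positive measure $\mu$. Hence $\langle A_E\rangle$ is a mixture of the states produced by lasers detuned by $\Omega/2$. Purity is convex, so one heralded photon is never purer than with the best laser frequency. This remains true with a signal filter.

The argument does not limit $V_n$, because the state (3) is correlated across the waveguides.

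## Results

### Interference at finite photon number

Take $h\propto e^{-t^2/4\tau^2}$ and $w(x)=e^{-\pi x^2}$, and set $\Theta^2=\tau^2+T^2/2\pi$. Then $V_L=\tau/\Theta$.

**Result 1.** *(a) Every stationary pump with $\langle|E|^8\rangle<\infty$ has $V_2\ge V_L$, with equality only if its intensity is constant in time. For ASE, $V_2<6V_L$, and the constant 6 cannot be lowered.*

*(b) ASE with a Gaussian, Lorentzian or Voigt line has $V_n>V_L$ for every $n\ge2$.*

For a Gaussian line, $g=e^{-\sigma^2t^2/2}$, we obtain

$$V_2=\frac\tau\Theta\,\frac{F(\sigma\tau)}{F(\sigma\Theta)},\qquad B_2=4F(\sigma\Theta),\qquad F(x)=1+\frac4{\sqrt{1+4x^2}}+\frac1{\sqrt{1+8x^2}} . \tag{6}$$

For example, take $\sigma\tau=1$ and $\Theta=2\tau$. In full widths at half maximum, this is a 20 GHz pump, a 10 GHz filter and a 76 ps window. Replacing the laser by ASE raises the visibility from 0.50 to 0.73 and multiplies the fourfold rate by 8.6.

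The gain carries over to entanglement swapping between two ideal Sagnac sources. Projecting the signals onto the polarization singlet leaves the idlers with $HV$ and $VH$ weights $\langle Q^2\rangle$, and with coherence $-\langle S\rangle$. Their concurrence is therefore $V_2$.

### Threshold for pulse selection

Write a waveform as $f(t)=\int\sqrt{s(\omega)}\,u(\omega)e^{-i\omega t}d\omega$, with $u$ supported where $s>0$, and set $\|f\|_H=\|u\|_2$. These waveforms form a Hilbert space $H$. The quantity $\|f\|_H^2$ is the energy of $f$ relative to the thermal energy of that mode. Define

$$\tau_p=\sup_{\|f\|_H=1}\int|f|^4dt,\qquad M=2T/\tau_p . \tag{7}$$

The time $\tau_p$ is a coherence time adapted to SFWM. We call the maximizers in Eq. (7) *optimal pulses*. Such a pulse, used as a pump, heralds a photon of purity

$$\Pi(f)=\tau_p^{-2}\iint|f(t)|^4|f(t')|^4|c(t-t')|^2dt\,dt',\qquad c(t)=\int h(t_0)h^*(t_0+t)\,dt_0 .$$

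Let $\Pi_-$ and $\Pi_+$ be its smallest and largest values over optimal pulses. Let $\varphi_c\approx0.7968$ be the positive root of $e^{-2\varphi}=1-\varphi$, and set $\theta_c=4\varphi_c(1-\varphi_c)\approx0.6476$.

**Result 2.** *Fix the ASE spectrum and the filter. Let $n,T\to\infty$ with $M/n^2\to\theta\in[0,\infty)$.*

*If $\theta>\theta_c$, then $V_n\to0$ and $B_n^{1/n}\to2$.*

*If $\theta<\theta_c$, put $\varphi=(1+\sqrt{1-\theta})/2$. Then*

$$\varphi^2\Pi_-\le\liminf V_n\le\limsup V_n\le\varphi^2\Pi_+,\qquad B_n^{1/n}\sim8\varphi e^{-2\varphi}\,\frac{n^2}M . \tag{8}$$

The laser visibility tends to zero throughout this limit. With ASE, once $n$ exceeds $\sqrt{M/\theta_c}\approx1.243\sqrt M$, a fraction $\varphi$ of the photons comes from one optimal pulse.

For a Gaussian line and filter, the optimal pulse is $f\propto e^{-\sigma^2t^2/3}$, up to translation and phase, and

$$\tau_p=\frac{4\sqrt\pi}{3\sqrt3\,\sigma},\qquad \Pi_\pm=\Pi=\Big(1+\frac3{8\sigma^2\tau^2}\Big)^{-1/2}. \tag{9}$$

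The visibility then jumps from 0 to $0.635\,\Pi$ at threshold and rises to $\Pi$.

### Indistinguishability of all the photons

A pairwise visibility tending to one does not make a growing number of photons identical. That requires a quantitative error bound. Let $\lambda_E$ be the largest eigenvalue of $\rho_E$.

**Result 3.** *Suppose $\int|t||g|^2dt<\infty$. There is a constant $C$, depending only on the shapes of the spectrum, filter and window, such that for all $n\ge2$, $\kappa\ge C$ and $M\ge C$,*

$$\Delta_n:=\langle1-\lambda_E\rangle_n\le C\Big(\frac M{n^2}+\frac{\kappa^2}{M^2}\Big),\qquad B_n\ge\frac{(2n)!}{M^n}. \tag{10}$$

*Moreover, $V_n\ge1-2\Delta_n$, and the state (3) lies within trace distance $n\Delta_n$ of a mixture of states $|\psi\rangle^{\otimes n}$.*

For a rectangular line, the same proof gives Eq. (10) with its second term multiplied by $\ln^2(2+M/\kappa)$. Expanding Eqs. (8) and (9) gives $1-\varphi^2\Pi\approx\theta/2+3/(16\sigma^2\tau^2)$, so both terms in the bound have the correct order.

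Now hold the filters and detectors fixed, and choose the ASE bandwidth so that $M=(n\kappa)^{2/3}$. Then

$$1-V_n\le4C\kappa^{2/3}n^{-4/3},\qquad n\Delta_n\le2C\kappa^{2/3}n^{-1/3},\qquad B_n\ge\Big(\frac{4n^{4/3}}{e^2\kappa^{2/3}}\Big)^n . \tag{11}$$

As $n$ grows, this pump becomes less coherent. Its photons nevertheless approach $n$ identical bosons in a common random mode, while the laser remains at $V_L\le1/\kappa$.

## Discussion and Conclusion

Ref. [6] proposed that temporal incoherence improves both brightness and purity. For one photon, the brightness factor is 2 and there is no gain in purity. For photons from several waveguides, brightness and indistinguishability improve together, and neither advantage over a CW laser is bounded. Only passive splitting of the pump is needed, with paths matched to within its coherence time.

The comparison is made at equal mean power, filters and windows, and the weak-pump limit is taken first. The selected pulse has a peak power of order $nP$. The mean power must therefore be reduced as $n$ grows to keep multipair emission small, and absolute rates at large $n$ are low. By Eq. (8), a pulsed laser delivering the same pulse on demand would be more efficient by a factor $e^{2\varphi}$ per photon. We claim no advantage over mode-locked pumping.

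Dispersion, Raman noise and two-photon absorption are outside the model, and we have not optimized or evaluated $C$. Equation (6) has no undetermined constant and can be tested with two waveguides.

## Methods

### Derivation of Result 1

Gaussian integration in Eq. (2) gives

$$k\propto e^{-t^2/2\Theta^2},\qquad |K(t,t')|^2=k(t)k(t')e^{-\beta(t-t')^2/2},\qquad\beta=\tfrac12(\tau^{-2}-\Theta^{-2}).$$

Thus $V_n$ is the mean of $e^{-\beta(t_1-t_2)^2/2}$ under the density proportional to $\prod_jk(t_j)\,\langle\prod_j|E(t_j)|^4\rangle$.

(a) The autocorrelation $\Gamma(t)=\langle|E(0)|^4|E(t)|^4\rangle$ is the Fourier transform of a positive measure $\nu$. Integrating over $t_1+t_2$ gives

$$\frac{V_2}{V_L}=\frac{D(\tau)}{D(\Theta)},\qquad D(x)=\int\Gamma(t)\frac{e^{-t^2/4x^2}}{2\sqrt\pi x}\,dt=\int e^{-\Omega^2x^2}d\nu(\Omega).$$

The function $D$ decreases strictly unless $\nu$ is concentrated at zero, which means constant intensity.

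For ASE, Wick's theorem gives $\Gamma=4(1+4|g|^2+|g|^4)$. Hence $4<D\le24$, with limits 24 as $x\to0$ and 4 as $x\to\infty$. This proves (a). A Gaussian $g$ gives $D(x)=4F(\sigma x)$, and hence Eq. (6).

(b) For each listed line shape, $g$ is a positive mixture of functions $e^{-\alpha t^2/2}$ with $\alpha>0$. By Wick's theorem, the density of the $t_j$ is then a positive mixture of centered Gaussians. Each has inverse covariance $\Theta^{-2}I+\mathcal L$, where $\mathcal L\ge0$ is the weighted graph Laplacian of the contractions.

In each component, $t_1-t_2$ has variance $v\le2\Theta^2$. That component contributes

$$(1+\beta v)^{-1/2}\ge(1+2\beta\Theta^2)^{-1/2}=V_L .$$

The inequality is strict when a contraction joins $t_1$ to $t_2$, and such components have positive weight. ∎

### Optimal pulses

From here on, time is measured in units of $\tau_p$, so $M=2T$. Every $f\in H$ satisfies $\|f\|_\infty\le\|f\|_H$ and $\|f\|_2^2\le2\pi\|s\|_\infty\|f\|_H^2$. Hence $H$ embeds continuously in $L^p$ for $2\le p\le\infty$.

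**Lemma 1.** *If $\|f_j\|_H\le1$ and $\int|f_j|^4\to1$, then a subsequence converges in $H$, after translations, to an optimal pulse.*

*Proof.* Since $\int|f_j|^4\le\|f_j\|_\infty^2\|f_j\|_2^2$, we can translate so that $|f_j(0)|$ is bounded away from zero. A subsequence converges weakly in $H$, and hence pointwise, to some $f\neq0$. Put $m=\|f\|_H^2$. Then $\limsup\|f_j-f\|_H^2\le1-m$.

The Brezis-Lieb lemma [13] gives $\|f_j\|_4^4=\|f\|_4^4+\|f_j-f\|_4^4+o(1)$. Therefore $1\le m^2+(1-m)^2$. This forces $m=1$ and strong convergence. ∎

For a Gaussian line, $H$ consists of convolutions of $e^{-\sigma^2t^2}$ with $L^2$ functions. The sharp Young inequality $L^{4/3}*L^2\subset L^4$ is saturated exactly by Gaussians whose exponents have ratio $2:1$ [14]. The optimal second factor is thus $e^{-\sigma^2t^2/2}$, up to translation and a constant. Convolution gives $f\propto e^{-\sigma^2t^2/3}$, and Gaussian integrals give Eq. (9).

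### Pump statistics conditioned on the heralds

We follow the isoperimetric approach to Gaussian polynomials [16]. Wick's theorem gives

$$\langle Q\rangle=2T,\quad \operatorname{Var}Q\le20T\|g\|_2^2,\quad\Big\langle\int k|E|^6\Big\rangle=6T,\quad\langle S\rangle\le24T/W .$$

By the Chebyshev and Markov inequalities, there is a $C_0$, independent of $T$ and $W$, for which the set of typical fields

$$G=\Big\{\xi:\ |Q(\xi)-2T|\le C_0\sqrt T,\ \int k|\xi|^6\le C_0T,\ S(\xi)\le C_0T/W\Big\}$$

has probability at least $1/2$. This set is symmetric and closed in $L^6(k\,dt)$, where balls of $H$ are compact.

Let $d(E)=\min\{\|f\|_H^2:E-f\in G\}$. Two standard Gaussian estimates apply:

$$\Pr(d\ge x)\le e^{-x},\qquad\Pr(E\in G+f)\ge\tfrac12e^{-\|f\|_H^2}. \tag{12}$$

The first is Borell's isoperimetric inequality [15]. The second follows from the Cameron-Martin shift formula, the symmetry of $G$ and Jensen's inequality.

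We can therefore write, almost surely,

$$E=\xi+\sqrt{ny}\,f,\qquad\xi\in G,\quad\|f\|_H=1,\quad y=d/n .$$

Put $r=Q(f)\in[0,1]$ and $q=Q(E)/n^2$.

**Lemma 2.** *Let $n,T,\kappa\to\infty$ with $M/n^2\to\theta<\infty$. Let $J(y,r)=(\theta+ry^2)e^{-y}$, with maximum $J_*$. Then $\langle q^n\rangle^{1/n}\to J_*$. Under $\langle\cdot\rangle_n$, the probability that $(y,r)$ lies outside any fixed neighborhood of the maximizers of $J$ is exponentially small in $n$.*

*Proof.* For complex numbers $\xi$ and $\zeta$,

$$\big||\xi+\zeta|^4-|\xi|^4-|\zeta|^4\big|\le7(|\xi|^3|\zeta|+|\xi||\zeta|^3).$$

Apply Hölder's inequality, using $\int k|\xi|^6\le C_0T$ and the bounds on $\|f\|_2$ and $\|f\|_{18/5}$. Uniformly for bounded $y$, this gives

$$\int k\,\big||E|^4-|\xi|^4-n^2y^2|f|^4\big|=O(T^{1/2}n^{1/2}+T^{1/6}n^{3/2})=o(n^2). \tag{13}$$

Hence $q=\theta+ry^2+o(1)$. The same estimate holds for any such decomposition of $E$, whether or not $y$ is minimal.

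*Lower bound.* Since $T,\kappa\to\infty$, we have $k\to1$ pointwise. An optimal pulse $f$ therefore has $Q(f)\to1$. Restrict the average to $G+\sqrt{ny}f$, use Eq. (12), and optimize over $y$. This gives $\liminf\langle q^n\rangle^{1/n}\ge J_*$.

*Large $y$.* Since $Q^{1/4}$ is a seminorm, $q\le C_1(1+y)^2$ for all $y$, with $C_1$ constant. The region $y\ge\Lambda$ thus contributes at most

$$\sum_{j\ge\Lambda}\big[C_1(2+j)^2e^{-j}\big]^n\le(J_*/2)^n$$

for a sufficiently large integer $\Lambda$.

*Bounded $y$.* Take a closed set $\mathcal A\subset[0,\Lambda]\times[0,1]$, and cut $[0,\Lambda]$ into intervals of length $\delta$. The interval starting at $y_j$ has probability at most $e^{-ny_j}$. On its part of $\mathcal A$, we have $q\le e^{y_j+\delta}\max_{\mathcal A}J+o(1)$. Summing and letting $\delta\to0$ gives

$$\limsup\langle q^n1_{\mathcal A}\rangle^{1/n}\le\max_{\mathcal A}J .$$

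Both claims follow. ∎

### Derivation of Result 2

The maximum of $J$ is attained at $y=0$, with value $\theta$, or at $(y,r)=(2\varphi,1)$, with value $4\varphi e^{-2\varphi}$. The second candidate requires $\theta<1$. Since $\theta=4\varphi(1-\varphi)$, it wins exactly when $e^{-2\varphi}>1-\varphi$, that is, when $\theta<\theta_c$. Lemma 2 now gives both statements about $B_n$.

For real $p$, define $\|p\|_*^2=\iint p(t)p(t')|K(t,t')|^2dt\,dt'$. The kernel $|K|^2$ is positive semidefinite, so this is a seminorm. It satisfies $\|p\|_*\le\int k|p|$ and $\||E|^4\|_*=\sqrt{S(E)}$. At fixed $W$ we have $\sqrt{S(\xi)}=O(n)$, so Eq. (13) yields

$$\operatorname{Tr}\rho_E^2=\frac{y^4S(f)}{(\theta+ry^2)^2}+o(1) \tag{14}$$

near the maximizers of $J$. For $\theta>\theta_c$, $y\to0$ in probability, and hence $V_n\to0$.

For $\theta<\theta_c$, we have $r\to1$ and $y^2/(\theta+ry^2)\to\varphi$ in probability. Replacing $w$ by 1 increases $A_f$ by a positive operator of trace at most $1-r$. It follows that $|S(f)-\Pi(f)|\le2(1-r)$.

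By Lemma 1, $\Pi(f)$ lies asymptotically in $[\Pi_-,\Pi_+]$. Averaging the bounded quantity (14) proves Eq. (8). ∎

### Derivation of Result 3

Suppose no constant gives the bound on $\Delta_n$. Then there is a sequence of counterexamples with $\kappa,M\to\infty$ along which

$$\frac{\Delta_n}{M/n^2+\kappa^2/M^2}\to\infty .$$

Since $\Delta_n\le1$, this sequence has $M/n^2\to0$, so Lemma 2 applies with $\theta=0$. We show that the ratio is in fact bounded. Below, $C'$ denotes constants independent of the position in the sequence.

**Step 1: a single peak.** Choose $\delta$ with $2\|g\|_2\sqrt\delta\le1/2$. Lemma 1 implies that all unit pulses with $\int|f|^4$ sufficiently close to 1 have arbitrarily little weight outside an interval of fixed length. Lemma 2 places $(y,r)$ near $(2,1)$, except with probability $e^{-cn}$ for some $c>0$.

By Eq. (13), there is then a fixed $R$ such that, outside this exceptional event, some time $t_c$ satisfies

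$$Q\ge n^2,\qquad\int_{|t-t_c|>R}k|E|^4\le\delta Q,\qquad k(t_c)\ge\tfrac14 . \tag{15}$$

For the last condition, note that the interval carries at least $1/2$ of $\int k|f|^4$, while $\int|f|^4\le1$. It therefore contains a point with $k\ge1/2$, which we take as $t_c$.

**Step 2: the residual noise is bounded.** Fix $t$ and write $E=z\,g(\cdot-t)+E'$. Here $z=E(t)$ is a standard complex Gaussian, independent of $E'$. Define

$$\eta(t)=z-n\,\partial_{\bar z}\ln Q=E(t)-\frac{2n}Q\big[g*(k|E|^2E)\big](t). \tag{16}$$

After heralding, the conditional density of $z$ is proportional to $e^{-|z|^2}Q^n$. Integration by parts gives $\langle\eta\Phi\rangle_n=\langle\partial_{\bar z}\Phi\rangle_n$. We use $\Phi=\eta\bar\eta^2$, for which the weight $Q^n$ removes any singularity at $Q=0$.

Since $\|g\|_H=1$, we have $\int|g|^4\le1$. Hölder's inequality then gives

$$|\partial_{\bar z}Q|\le2Q^{3/4},\qquad|\partial_{\bar z}^2Q|\le2Q^{1/2},\qquad0\le\partial_z\partial_{\bar z}Q\le4Q^{1/2}.$$

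Thus $|\partial_{\bar z}\eta|\le6q^{-1/2}$ and $|\partial_{\bar z}\bar\eta|\le1+4q^{-1/2}$. It follows that

$$\langle|\eta|^4\rangle_n\le\big\langle|\eta|^2(2+14q^{-1/2})\big\rangle_n .$$

Jensen's inequality and Lemma 2 give $\langle q^{-1}\rangle_n\le\langle q^n\rangle^{-1/n}\le C'$. By Cauchy-Schwarz,

$$\langle|\eta(t)|^4\rangle_n\le C'\quad\text{for every }t. \tag{17}$$

**Step 3: weight away from the peak.** Put $\ell=1/\|h'\|_2$, which is proportional to $1/W=M/2\kappa$. Let $b(t)=\min(|t|,\ell)^{1/2}$ and $b_c=b(\cdot-t_c)$. Define

$$X^4=\int k\,b_c^4|E|^4,\qquad Y^4=\int k|\eta|^4 .$$

Since $b_c(t)\le b_c(t')+b(t-t')$, Eq. (16) implies

$$b_c|E|\le\sqrt\ell\,|\eta|+\frac{2n}Q\Big[|g|*(kb_c|E|^3)+(b|g|)*(k|E|^3)\Big].$$

Take the $L^4(k\,dt)$ norm and use Young's inequality $\|u*v\|_4\le\|u\|_2\|v\|_{4/3}$. We have $\|k|E|^3\|_{4/3}\le Q^{3/4}$. Splitting at $|t-t_c|=R$ and using Eq. (15) also gives

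$$\|kb_c|E|^3\|_{4/3}\le\sqrt R\,Q^{3/4}+X\sqrt{\delta Q}.$$

Therefore

$$X\le\sqrt\ell\,Y+2nQ^{-1/4}\big(\sqrt R\,\|g\|_2+\|bg\|_2\big)+X/2 .$$

As $X$ is finite and $Q\ge n^2$, we conclude that

$$\frac{X^4}{\ell^2Q}\le C'\Big(\frac{Y^4}{n^2}+\frac{1+\|bg\|_2^4}{\ell^2}\Big). \tag{18}$$

The norm $\|bg\|_2$ is bounded by hypothesis. For a rectangular line, $\|bg\|_2^2=O(\ln(2+\ell))$ instead.

**Step 4: the photon mode.** Set $v_t(t_0)=\sqrt{w(t_0/T)}\,h(t_0-t)$. By the Schmidt decomposition, $A_E$ has the same nonzero eigenvalues as $\int|E(t)|^4|v_t\rangle\langle v_t|\,dt$.

With $x=|t-t_c|/\ell$, we have $\|v_t\|^2=k(t)$ and $\|v_t-v_{t_c}\|\le x$. The squared distance from $v_t$ to the span of $v_{t_c}$ is thus at most $\min(k(t),x^2)$. When $x\le1/4$, Eq. (15) gives $k(t)\ge1/16$. In all cases, this squared distance is at most $16k(t)\min(1,x^2)$.

Using $v_{t_c}$ as a trial vector therefore gives

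$$1-\lambda_E\le16X^4/(\ell^2Q).$$

Now average, using Eqs. (17) and (18) and $\int k=T$:

$$\Delta_n\le e^{-cn}+C'\big(T/n^2+\ell^{-2}\big)=O\big(M/n^2+\kappa^2/M^2\big).$$

This contradicts the choice of sequence and proves the bound on $\Delta_n$.

**Step 5: remaining statements.** The visibility bound follows from $\operatorname{Tr}\rho_E^2\ge\lambda_E^2$. If $\psi$ is the leading eigenvector of $\rho_E$, then $\rho_E^{\otimes n}$ contains $|\psi\rangle^{\otimes n}$ with weight $\lambda_E^n\ge1-n(1-\lambda_E)$. Averaging gives the trace-distance bound.

Finally, for large $M$ and $\kappa$, an optimal pulse has $Q(f)\ge1/2$. Write $E=zf+E'$, with $z$ a standard complex Gaussian and $E'$ independent and centered. Since $Q^n$ is convex, Jensen's inequality gives

$$\langle Q^n\rangle\ge\langle|z|^{4n}\rangle\,Q(f)^n\ge(2n)!/2^n .$$

Dividing by $T^n$ gives $B_n\ge(2n)!/M^n$. ∎
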